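\documentclass[letterpaper, 11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ho}{\operatorname{H}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{The Kapustin-Li formula by reduction to dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem, due to Murfet and to
Dyckerhoff and Murfet, that the Kapustin-Li pairing on matrix factorizations of an
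isolated hypersurface singularity is homologically non-degenerate. A short
induction reduces the theorem to linear algebra over a truncated polynomial
ring. The proof uses no local cohomology, no homological perturbation and no
duality theorem. The classical non-degeneracy of the residue pairing on the
Milnor algebra follows from the same induction.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(R,\m)$ is a regular local algebra of dimension $n$ over a field $k$ of
characteristic zero, with $R/\m = k$. A choice of generators
$x_1,\dots,x_n$ of $\m$ identifies the completion $\widehat R$ with
$k[[x_1,\dots,x_n]]$, and the derivatives $\partial_i = \partial/\partial x_i$
are computed there. We fix $w \in \m$ with an isolated singularity, so that the
ideal $(\partial_1 w,\dots,\partial_n w)$ of $\widehat R$ contains a power of
$\m$. A matrix factorization of $w$ is a $\Zt$-graded free $R$-module $X$ of
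finite rank with an odd operator $Q_X$ such that $Q_X^2 = w\id$. The $R$-linear
maps between two factorizations form a $\Zt$-graded complex $\Hom(X,Y)$ with
differential
\[
DF = Q_Y F - (-1)^{|F|} F Q_X ,
\]
and these are the morphism complexes of the dg category $\MF(R,w)$.

By a theorem of Auslander \cite{auslander}, the cohomology of $\Hom(X,Y)$ is
dual to that of $\Hom(Y,X[n])$. A candidate for an explicit pairing came from
the computation of disc correlators by Kapustin and Li \cite{kapustin}. In the
normalization of \cite{dm} it reads
\begin{equation}\label{pairing}
\langle F,G\rangle = (-1)^{\binom{n+1}{2}}\frac{1}{n!}
\Res\left[\begin{array}{c} \tr\big(FG\,(dQ)^{\wedge n}\big)\\
\partial_1 w,\dots,\partial_n w\end{array}\right] .
\end{equation}
Here $\tr$ is the graded trace, $Q$ is the matrix of $Q_Y$ in a homogeneous
basis, and
\[
(dQ)^{\wedge n} = \sum_{\sigma\in S_n}\sign(\sigma)\,
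\partial_{\sigma(1)}Q\cdots\partial_{\sigma(n)}Q .
\]

The first proof that (\ref{pairing}) is non-degenerate on cohomology is due to
Murfet \cite{murfet}, who constructs complete injective resolutions over
isolated Gorenstein singularities. Dyckerhoff and Murfet \cite[Theorem 3.4]{dm}
gave a shorter one for hypersurfaces. They invert the map from the local
cohomology of $\Hom(X,Y)$ to $\Hom(X,Y)$ by the perturbation lemma, and then use
the theorem that the residue identifies Matlis duality with $k$-linear duality.
Carqueville and Murfet \cite{cm} later recovered the pairing from adjunctions in
a bicategory, which they build from Atiyah classes and homological perturbation.
Doryn and Lazaroiu \cite{dl} proved an analytic version by means of spectral
sequences and Serre duality on non-compact manifolds.

In this note we prove the theorem of Dyckerhoff and Murfet in its full
generality (Theorem \ref{kl}) with none of these tools. All we need to know
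about the residue symbol is the rule (\ref{residue}) by which it is computed. The second
result of \cite{dm}, which lifts the pairing to the cyclic complex, is a separate
statement and is not treated here.

The idea is visible for $n=1$. A power $t$ of the variable acts on
$Z=\Hom(X,Y)$ as $D\lambda+\lambda D$ for some operator $\lambda$. Every cocycle
of $Z/tZ$ then has the form $u+\lambda y$, where $u$ and $y$ are cocycles of $Z$.
A cocycle $G$ in $\Hom(Y,X)$ gives a functional $\varphi=\tr(G\circ -)$ on $Z$. This
functional kills $u$, because $tu$ is a coboundary. If $G$ is orthogonal to all
cocycles for (\ref{pairing}), then $\varphi$ also kills $\lambda y$ modulo $t$.
Hence $G$ is a coboundary modulo $t$, and $\lambda$ lifts this conclusion to $R$.
For general $n$ we proceed in three steps:
\begin{enumerate}[(I)]
\item Replace an antisymmetrized product of homotopies by an ordered one
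(\emph{cancelling a non-zero-divisor}).
\item Show that the ordered product detects coboundaries
(\emph{induction on $n$}).
\item Apply this to the sequence $x_1^N,\dots,x_n^N$
(\emph{a determinant and a dimension count}).
\end{enumerate}

Section \ref{sect.prelim} records two facts from linear algebra, and Section
\ref{sect.kl} contains the proof. Section \ref{sect.duality}, on which the proof
does not depend, explains the relation to local duality.

\medskip
\emph{Conventions.} Rings are commutative. We view $\Hom(Y,X[n])$ as the shift of
$\Hom(Y,X)$, so that (\ref{pairing}) is a pairing of parity $n$ between
$\Hom(X,Y)$ and $\Hom(Y,X)$, and $|G|$ denotes parity in the latter complex. We
write $\Ho^i(X,Y)$ for the cohomology of $\Hom(X,Y)$.

\section{Preliminaries}\label{sect.prelim}

\subsection{The graded trace}

The graded trace of an endomorphism of $X$ is the trace of its block
$X^0\to X^0$ minus the trace of its block $X^1\to X^1$. It vanishes on odd
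endomorphisms and satisfies $\tr(FG)=(-1)^{|F||G|}\tr(GF)$. In particular
$\tr\circ D=0$. To $G\in\Hom(Y,X)$ we attach the functional
\[
\varphi_G:\;\Hom(X,Y)\to R,\quad F\mapsto \tr(GF).
\]

\begin{lem}\label{trace}
If $G$ is a cocycle, then $\varphi_G D=0$. If $\varphi_G=\psi D$ for some
$R$-linear functional $\psi$, then $G$ is a coboundary.
\end{lem}

\begin{proof}
Taking traces in the Leibniz rule $D(GF)=(DG)F+(-1)^{|G|}G(DF)$ gives
$\varphi_G D=-(-1)^{|G|}\varphi_{DG}$ for homogeneous $G$, whence the first claim.
The map $G\mapsto\varphi_G$ is a bijection onto the $R$-linear dual of
$\Hom(X,Y)$, since the matrix units form dual bases up to sign. So we may write
$\psi=\varphi_{H_0+H_1}$ with $|H_i|=i$, and then $G=D(H_1-H_0)$.
\end{proof}

\subsection{Residues as coefficients}\label{sect.res}

In this subsection $R=k[[x_1,\dots,x_n]]$. As the singularity is isolated, we
can fix an integer $N\ge1$ and a matrix $C$ over $R$ with
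\begin{equation}\label{matrix}
t_i := x_i^N=\sum_{j=1}^n C_{ij}\,\partial_j w \qquad (1\le i\le n).
\end{equation}
Put $I=(t_1,\dots,t_n)$. Let $\varepsilon:R\to k$ be the map which extracts the
coefficient of $(x_1\cdots x_n)^{N-1}$; it vanishes on $I$. The Grothendieck
residue is given by
\begin{equation}\label{residue}
\Res\left[\begin{array}{c} r\\ \partial_1 w,\dots,\partial_n w\end{array}\right]
=\varepsilon\big(r\det C\big).
\end{equation}
This is the usual transformation rule \cite{lipman}, and it is also how the
symbol is evaluated in \cite{dm}. We work with a single choice of $N$ and $C$,
so the reader may take (\ref{residue}) as the definition.

\begin{lem}\label{frobenius}
If $a\in R$ satisfies $\varepsilon(ra)=0$ for all $r\in R$, then $a\in I$. The
ring $A=R/I$ is self-injective, that is, injective as a module over itself.
\end{lem}

\begin{proof}
The monomials $x^\alpha$ with $0\le\alpha_i<N$ are a basis of $A$, and
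$\varepsilon(x^\alpha x^\beta)$ is $1$ if $\alpha_i+\beta_i=N-1$ for all $i$ and
$0$ otherwise. Thus $a\mapsto\varepsilon(a\,\cdot)$ is an isomorphism of
$A$-modules $A\to\Hom_k(A,k)$. This gives the first claim, and shows that the
functor $\Hom_A(-,A)\cong\Hom_k(-,k)$ is exact.
\end{proof}

\section{The Kapustin-Li Formula}\label{sect.kl}

The induction passes to quotient rings, so steps (I) and (II) are carried out over an
arbitrary ring $S$. We assume given:
\begin{itemize}
\item elements $t_1,\dots,t_n\in S$, each of which is a non-zero-divisor modulo the
ideal generated by any subset of the others, the empty subset included;
\item a free $S$-module $Z$ with $S$-linear operators
$D,\lambda_1,\dots,\lambda_n$ such that
\begin{equation}\label{homotopy}
D^2=0,\qquad D\lambda_i+\lambda_iD=t_i ;
\end{equation}
\item an $S$-linear functional $\varphi:Z\to S$ with $\varphi D=0$.
\end{itemize}
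No grading is needed; a cocycle is an element of $\ker D$. We write
$I=(t_1,\dots,t_n)$ and $I_j=(t_i : i\neq j)$.

\subsection{(I) Reordering the homotopies}

\begin{lem}\label{reorder}
Let $n\ge1$. For every cocycle $z$ and every permutation $\sigma$ we have, modulo $I$,
\begin{enumerate}[(a)]
\item $\varphi(\lambda_1\cdots\lambda_{n-1}z)\equiv0$,
\item $\varphi(\lambda_{\sigma(1)}\cdots\lambda_{\sigma(n)}z)\equiv
\sign(\sigma)\,\varphi(\lambda_1\cdots\lambda_nz)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in Z$ we have $t_j\varphi(u)=\varphi(\lambda_jDu)$, by (\ref{homotopy}) and
$\varphi D=0$. Since $t_j$ can be cancelled modulo $I_j$, we obtain
\begin{equation}\label{cancel}
Du\in I_jZ \quad\Longrightarrow\quad \varphi(u)\in I_j .
\end{equation}
Modulo $I_j$, the operator $D$ anticommutes with every $\lambda_l$ with $l\ne j$.
So (\ref{cancel}) applies to $u=\lambda_1\cdots\lambda_{n-1}z$ with $j=n$, which
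proves (a).

For (b) it is enough to exchange two adjacent factors. We must therefore show
$\varphi(u)\in I$ for $u=P(\lambda_i\lambda_j+\lambda_j\lambda_i)P'z$, where $P$
and $P'$ are products of operators $\lambda_l$ with $l\neq i,j$. The expression
\[
D\lambda_i\lambda_j-\lambda_i\lambda_jD=t_i\lambda_j-t_j\lambda_i
\]
is antisymmetric in $i$ and $j$, so $D$ commutes with
$\lambda_i\lambda_j+\lambda_j\lambda_i$. Hence $Du\in I_jZ$, and (\ref{cancel})
applies again.
\end{proof}

\subsection{(II) Reduction to dimension zero}

\begin{prop}\label{detect}
Assume that $S/I$ is self-injective. If
$\varphi(\lambda_1\cdots\lambda_nz)\in I$ for every cocycle $z$, then
$\varphi=\psi D$ for some $S$-linear $\psi:Z\to S$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $I=0$ and $\varphi$ vanishes on $\ker D$.
Thus $Dz\mapsto\varphi(z)$ is a well-defined map $DZ\to S$, and it extends to
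$Z$ because $S$ is self-injective.

Let $n\ge1$. Reduction modulo $t_n$ yields data of the same kind over $S/(t_n)$,
for the sequence $t_1,\dots,t_{n-1}$ and with the same quotient $S/I$. We check
the hypothesis on $\varphi$ for these data. A cocycle of $Z/t_nZ$ is represented
by some $z\in Z$ with $Dz=t_ny$. From $t_nDy=D^2z=0$ we get $Dy=0$. It follows
that $D\lambda_ny=t_ny$, so $u=z-\lambda_ny$ is a cocycle as well. Now
\[
\varphi(\lambda_1\cdots\lambda_{n-1}z)
=\varphi(\lambda_1\cdots\lambda_{n-1}u)+\varphi(\lambda_1\cdots\lambda_ny).
\]
The first term lies in $I$ by Lemma \ref{reorder}(a), and the second by
assumption.

By induction, $\varphi$ has the required form modulo $t_n$. As $Z$ is free, we
can lift this to an equation
\[
\varphi=\psi'D+t_n\chi
\]
with $S$-linear $\psi',\chi:Z\to S$. Composing with $D$ gives $t_n\chi D=0$, so
$\chi D=0$. Therefore $t_n\chi=\chi(D\lambda_n+\lambda_nD)=\chi\lambda_nD$, and
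$\varphi=(\psi'+\chi\lambda_n)D$.
\end{proof}

\subsection{(III) Non-degeneracy}

\begin{theo}\label{kl}
Let $X$ and $Y$ be objects of $\MF(R,w)$. Then (\ref{pairing}) is a pairing of
complexes, and for each $i\in\Zt$ it induces a perfect pairing
\[
\Ho^i(X,Y)\otimes_k\Ho^{i+n}(Y,X)\to k
\]
of finite-dimensional vector spaces.
\end{theo}

\begin{proof}
Suppose first that $R$ is complete, and take $t_i=x_i^N$, $C$, $I$ and
$\varepsilon$ from Section \ref{sect.res}. Being powers of distinct variables,
the $t_i$ satisfy the condition at the start of this section. Differentiating
$Q^2=w\id$ gives $Q\,\partial_jQ+\partial_jQ\,Q=\partial_jw\id$. By
(\ref{matrix}), the odd endomorphisms
\[
\Lambda_i=\sum_jC_{ij}\,\partial_jQ
\]
of $Y$ thus satisfy $D\Lambda_i=t_i\id$. By the Leibniz rule, (\ref{homotopy}) holds
on $Z=\Hom(X,Y)$ for the operators $\lambda_i(F)=\Lambda_iF$. In particular the
cohomology of $Z$ is a finitely generated $R/I$-module, and so has finite
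dimension.

An antisymmetrized product is multilinear and alternating in its factors, so
\[
\Theta:=\frac1{n!}\sum_{\sigma\in S_n}\sign(\sigma)\,
\Lambda_{\sigma(1)}\cdots\Lambda_{\sigma(n)}
=\frac{\det C}{n!}\,(dQ)^{\wedge n}.
\]
Formula (\ref{residue}) therefore turns (\ref{pairing}) into
\begin{equation}\label{coefficient}
\langle F,G\rangle=(-1)^{\binom{n+1}{2}}\,\varepsilon\big(\tr(FG\Theta)\big).
\end{equation}
The entries of $D\Theta$ lie in $I$, again by the Leibniz rule. Expanding
$\tr D(FG\Theta)=0$ and applying $\varepsilon$, we find
$\langle DF,G\rangle+(-1)^{|F|}\langle F,DG\rangle=0$. So we have a pairing of
complexes.

Let $G$ be a homogeneous cocycle which pairs to zero with all cocycles of parity
$|G|+n$. It pairs to zero with those of the other parity too, since the trace
vanishes on odd maps. By Lemma \ref{trace} we have $\varphi_GD=0$. For a homogeneous cocycle $F$
and any $r\in R$, formula (\ref{coefficient}), the cyclicity of the trace and
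Lemma \ref{reorder}(b) give
\[
0=\langle rF,G\rangle=\pm\,\varepsilon\big(r\,\varphi_G(\Theta F)\big)
=\pm\,\varepsilon\big(r\,\varphi_G(\lambda_1\cdots\lambda_nF)\big).
\]
By Lemma \ref{frobenius}, $\varphi_G(\lambda_1\cdots\lambda_nF)$ lies in $I$ for
every homogeneous cocycle $F$, hence for every cocycle, and $R/I$ is
self-injective. Proposition \ref{detect} gives $\varphi_G=\psi D$, and so $G$ is a
coboundary by Lemma \ref{trace}. We have shown that
\[
\Ho^{i+n}(Y,X)\to\Hom_k(\Ho^i(X,Y),k)
\]
is injective. Exchanging $X$ with $Y$ and $i$ with $i+n$ gives the reverse
inequality of dimensions, so this map is bijective.

For general $R$, the pairing is the restriction of the one for the completions
$\widehat X$ and $\widehat Y$. Since $\widehat R$ is faithfully flat over $R$, the map
\[
\Ho^i(X,Y)\to\Ho^i(X,Y)\otimes_R\widehat R=\Ho^i(\widehat X,\widehat Y)
\]
is injective. Its source then has finite length and is unchanged by completion,
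so the map is bijective. The same holds with $X$ and $Y$ exchanged, and the
theorem follows from the complete case.
\end{proof}

Let us indicate what this argument owes to earlier work. The homotopies
$\partial_jQ$ are standard and appear in \cite{murfet,dm}. An ordered product of
homotopies for a general system of parameters occurs in Murfet's formula
\cite{murfet}, which he shows to be independent of all choices; Lemma
\ref{reorder}(b) is a statement of the same kind. The work closest to step (II)
is \cite{pushing} and its refinement \cite{cut}. There the reduction of a complex
modulo $n$ null-homotopic elements is identified, by homological perturbation,
with a sum of $2^n$ shifted copies of the complex. Our decomposition
$z=u+\lambda_ny$ is the case of one element, read on cocycles, and expresses the
familiar splitting of the cone of a null-homotopic map. Cutting down by
parameters which annihilate extension groups is also a classical device for
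Cohen-Macaulay modules \cite[Chapter 6]{yoshino}.

What we add is the observation that (\ref{cancel}) disposes of the summand $u$ at
every stage. For this reason no homotopy equivalence has to be constructed. And since the
argument applies to the sequence $x_1^N,\dots,x_n^N$, the only duality it
requires is that between monomials in Lemma \ref{frobenius}.

\section{Relation to Local Duality}\label{sect.duality}

In this section $R$ is complete, $w\in\m^2$, and we abbreviate $w_j=\partial_jw$.

\subsection{The Milnor algebra}

The classical local duality theorem for the Milnor algebra (see
\cite[Chapter 5]{griffiths}) was not used above. It is another special case of
Proposition \ref{detect}.

\begin{cor}
Let $a\in R$. If the residue (\ref{residue}) of $ra$ vanishes for all $r\in R$,
then $a\in(w_1,\dots,w_n)$.
\end{cor}

\begin{proof}
Lemma \ref{frobenius} gives $a\det C\in I$. Let $Z$ be the exterior algebra over
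$R$ on $e_1,\dots,e_n$, let $D$ be the odd $R$-linear derivation with $De_j=w_j$,
and let $\lambda_i$ be left multiplication by $\sum_jC_{ij}e_j$. Then
(\ref{homotopy}) holds. Define $\varphi(z)$ as $a$ times the coefficient of
$e_1\cdots e_n$ in $z$. We have $\varphi D=0$ for reasons of degree, and
$\varphi(\lambda_1\cdots\lambda_nz)$ is always a multiple of $a\det C$.
Proposition \ref{detect} yields $\varphi=\psi D$, so
$a=\psi(D(e_1\cdots e_n))\in(w_1,\dots,w_n)$.
\end{proof}

\subsection{The duality isomorphism}

Our proof of Theorem \ref{kl} starts from the formula, whereas Dyckerhoff and
Murfet derive the formula from the local duality map. We show that their
derivation can also be done without the perturbation lemma.

Let $Z=\Hom(X,Y)$ and let $K=\bigotimes_j(R\to R[w_j^{-1}]\theta_j)$ be the stable
Koszul complex, where the $\theta_j$ are exterior variables. The complex
$Z\otimes_RK$, with differential $D+\theta_1+\dots+\theta_n$, computes the local
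cohomology of $Z$. To obtain the duality pairing one inverts the projection
$f:Z\otimes_RK\to Z$ up to homotopy, passes to the component of
$\theta_1\cdots\theta_n$, and takes the trace against $G$ and the residue.

Put $\mu_j(F)=(\partial_jQ)F$ and $U_j=1-\mu_j\theta_j/w_j$. This operator on
$Z\otimes_RK$ makes sense because $w_j$ is invertible on $\theta_jK$; compare the
splittings of ordinary Koszul complexes in \cite{pushing,cut}. It has
inverse $1+\mu_j\theta_j/w_j$ and commutes with every $\theta_l$. The relation
$D\mu_j+\mu_jD=w_j$ gives $(D+\theta_j)U_j=U_jD$. Hence $U=U_1\cdots U_n$ satisfies
\[
(D+\theta_1+\dots+\theta_n)\,U=UD,\qquad fU=f .
\]
For the differential $D$ alone, $\ker f$ is contractible, since some $w_j$ is
invertible on each of its summands. So $F\mapsto U(F\otimes1)$ is a homotopy
inverse of $f$, and its top component is
\[
(-1)^{\binom{n+1}{2}+n|F|}\;
\frac{\partial_1Q\cdots\partial_nQ\,F}{w_1\cdots w_n}\;\theta_1\cdots\theta_n .
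\]
The $w_j$ form a system of parameters in a regular local ring, and therefore a
regular sequence in any order. When $F$ and $G$ are cocycles, Lemma
\ref{reorder}(b) for this sequence lets us replace $\partial_1Q\cdots\partial_nQ$ by
$\frac1{n!}(dQ)^{\wedge n}$ under the trace and the residue. The result is the
expression found in \cite[Section 3.2]{dm}, with the same sign.

\end{document}
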